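\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Recombination and the speed of multidimensional\\ Brunet--Derrida particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add recombination to the Brunet--Derrida system of $N$ particles in $\R^d$ with linear fitness $\langle\lam,x\rangle$: with probability $r$, a newborn particle takes each of its coordinates from one of two random parents. Without recombination, the speed at which fitness increases tends to $\sqrt2\|\lam\|_2$ as $N\to\infty$. We prove that it tends to $\sqrt2\|\lam\|_1$, the largest value possible, if and only if $r=N^{-o(1)}$, and that the advantage of recombination vanishes in the limit if and only if $r\le N^{-1+o(1)}$. For fixed $r>0$ we also find the correction of order $(\log N)^{-2}$ to the speed: it is the same as if each coordinate were selected in a population of its own. This establishes, in a quantitative form, the advantage of sex that Berestycki and Zhao proposed for this model following Weismann.
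\end{abstract}

\section{Introduction}

\subsection{Main results}

Fix $d\ge2$ and a unit vector $\lam\in\R^d$ with positive coordinates, and call $s(x)=\langle\lam,x\rangle$ the \emph{fitness} of $x=(x^1,\dots,x^d)$. We think of $x$ as a genome and of its coordinates as the values of its alleles at $d$ loci. Given $N\ge2$ and $r\in[0,1]$, let $X_1(t),\dots,X_N(t)\in\R^d$ evolve as follows.
\begin{itemize}
\item Between births, the particles perform independent standard Brownian motions.
\item Births occur at total rate $N$. Two parents are chosen independently and uniformly. With probability $1-r$ the offspring is a copy of the first parent. With probability $r$ each of its coordinates is copied from one parent or the other, according to independent fair coins.
\item After each birth, the least fit of the $N+1$ particles is removed.
\end{itemize}

For $r=0$ this is the linear case of the system introduced by Berestycki and Zhao \cite{BZ}. The fitnesses then form an $N$-particle branching Brownian motion ($N$-BBM), the model of Brunet, Derrida, Mueller and Munier \cite{BDMM}. Its speed $v_N$ satisfies
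\begin{equation}\label{E:vN}
v_N=\sqrt2-\frac{\pi^2}{\sqrt2(\log N)^2}+o\big((\log N)^{-2}\big).
\end{equation}
A correction of this form was predicted in \cite{BD} and first proved, for branching random walks, by B\'erard and Gou\'er\'e \cite{BG}. For finer properties of the $N$-BBM see \cite{Maillard,BT}.

The main finding of \cite{BZ} is that, for $r=0$ and suitable initial conditions, the cloud has width $O(\log N)$ along $\lam$ but at least of order $(\log N)^{3/2}$ across it. The authors argue that recombination should turn this transverse variation into fitness and so speed up adaptation, an idea for which they also credit unpublished work of J.~Berestycki and F.~Yu. They do not analyse a process with recombination. Our aim is to prove that the speed does increase, and to find by how much and for which $r$. Put
\[
\Lambda=\lam_1+\dots+\lam_d\in(1,\sqrt d\,].
\]

\begin{thm}\label{T:speed}
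For all $N$ and $r$ there is a deterministic vector $(V_1,\dots,V_d)$ such that $X_i(t)/t\to(V_1,\dots,V_d)$ almost surely, for every $i$ and every initial configuration. Moreover $V_k\le v_N$ for all $k$. In particular the speed of adaptation $V(N,r)=\sum_k\lam_kV_k$ is at most $\Lambda v_N$.
\end{thm}

Note that $V(N,0)=v_N\to\sqrt2$. Our main result shows that there are three regimes.

\begin{thm}\label{T:main}
Suppose that $\log(1/r_N)/\log N\to\beta\in[0,\infty]$, and write $V=V(N,r_N)$.
\begin{enumerate}[(i)]
\item If $\beta=0$, then $V\to\sqrt2\Lambda$.
\item If $0<\beta<1$, then, for constants $c,C>0$ depending only on $\lam$,
\[
\sqrt2+c(1-\beta)^2\le\liminf_{N\to\infty}V\le\limsup_{N\to\infty}V\le\min\Big\{\sqrt2\Lambda-c\beta,\ \sqrt2+C\sqrt{1-\beta}\Big\}.
\]
\item If $\beta\ge1$, then $V\to\sqrt2$.
\end{enumerate}
\end{thm}

\begin{rmk}
By passing to subsequences, we obtain for an arbitrary sequence $(r_N)$ that $V\to\sqrt2\Lambda$ if and only if $r_N=N^{-o(1)}$, and that $V\to\sqrt2$ if and only if $r_N\le N^{-1+o(1)}$. For $d$ loci of equal weight, any fixed $r>0$ multiplies the limiting speed by $\sqrt d$.
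\end{rmk}

\begin{rmk}
In case (i), Theorem \ref{T:speed} forces $V_k\to\sqrt2$ for every $k$. So the cloud travels along the diagonal $(1,\dots,1)$ whatever $\lam$ is, while for $r=0$ it travels along $\lam$ \cite{BZ}.
\end{rmk}

When recombination is not too rare, the bound of Theorem \ref{T:speed} is attained even at the order of the Brunet--Derrida correction.

\begin{thm}\label{T:second}
If $r_N\log N/\log\log N\to\infty$, and in particular if $r>0$ is fixed, then
\[
V(N,r_N)=\Lambda\Big(\sqrt2-\frac{\pi^2}{\sqrt2(\log N)^2}\Big)+o\big((\log N)^{-2}\big).
\]
\end{thm}

The difficulty in the lower bounds is that the monotone coupling used in \cite{BG,Maillard} is no longer available. An excellent allele is removed if the rest of its genome is poor, so progress at one locus can destroy progress at another. We follow families of alleles that run ahead of the population at one locus and keep renewing their other loci by recombination. Such a family is endangered only when the population is widely spread at some locus. We show that it can survive these episodes at a controlled cost, and that each of them forces the minimal fitness to rise, which pays for the cost.

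Two ingredients are borrowed. The moment estimates for branching Brownian motion in a strip are in the spirit of \cite{BBS}. Deducing a speed from the fact that at most $N$ particles can stay above the minimum goes back to \cite{BG}.

\subsection{Discussion and open problems}

\emph{The intermediate regime.} For $0<\beta<1$ we do not determine the limit of $V$, or even show that it exists. We expect $(1-\beta)^2$ to be the true order of the advantage near $\beta=1$. In a related model, Pearce and Fisher \cite{PF} predict spontaneous oscillations in this regime, so an explicit formula may be too much to ask for.

\medskip\emph{The correction term.} An allele that leads by a distance of order $\log N$ has a time of order $\log N$ in which to recombine. This suggests that the constant in Theorem \ref{T:second} changes when $r$ is of order $\log\log N/\log N$. We have not proved this.

\medskip\emph{Many loci.} Here $d$ is fixed. It would be interesting to know how fast $d$ may grow with $N$ before the loci begin to interfere.

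\subsection{Biological applications: the advantage of sex}

That sex speeds up adaptation was proposed by Weismann \cite{Weismann} and developed by Fisher \cite{Fisher} and Muller \cite{Muller}; see \cite{Burt} for a survey. With a continual supply of beneficial mutations, the effect has been studied by travelling wave heuristics and simulations \cite{CKL,NSF,PK,PF}. Two of these works anticipate features of our results in other models. Park and Krug \cite{PK} solve an infinite population model with two loci, find a twofold speed-up, and argue that it holds at every positive recombination rate. Pearce and Fisher \cite{PF} find that the passage from asexual to sexual behaviour is governed by the logarithm of the mating rate. On the rigorous side, Udomchatpitak \cite{Udom} proves that recombination can shorten the time to fix two beneficial alleles, one at each of two loci.

Our theorems concern the long-run speed of a finite population under truncation selection. By Theorem \ref{T:main}, $N^{\gamma}$ recombination events per unit time in the whole population already give an advantage of order one, for any $\gamma>0$. The gain can also outweigh the twofold cost of sex. By Brownian scaling, halving the birth rate divides the speed by $\sqrt2$. Hence a large population with fixed $r>0$ and half the birth rate still adapts faster than an asexual one when $\Lambda>\sqrt2$, for instance with three or more loci of equal weight.

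\section{Proof of Theorem \ref{T:speed} and first estimates}

Throughout, $L=\log N$ and $\lam_*=\min_k\lam_k$. Inequalities between vectors are coordinatewise, and a number added to a vector is added to each coordinate. Constants $c,C$ may change from line to line and depend only on $\lam$, unless further parameters are indicated. Asymptotic statements hold for $N$ large once all parameters are fixed.

\subsection{Construction and gene trees}

We keep the particles in $N$ slots, slot $i$ being moved by a Brownian motion $W_i$. An offspring that is strictly fitter than the least fit particle takes its slot; any other offspring is removed at once. Let $(\cF_t)$ be the filtration of the system and let $m(t)=\min_is(X_i(t))$. The fitness of a slot can only jump upwards, so
\begin{equation}\label{E:slot}
s(X_i(t'))-s(X_i(t))\ge s(W_i(t')-W_i(t)),\qquad t\le t'.
\end{equation}
Also, a particle removed at time $t$ has fitness at most $m(t)$.

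Fix a locus $k$. At a birth, the \emph{$k$-parent} is the parent that supplies coordinate $k$, and the other one is the \emph{partner}. We mark the birth with the set $S$ of loci supplied by the partner. The $k$-parent, the partner and $S$ are independent, and the first two are uniform. Each nonempty $S\subset\{1,\dots,d\}\setminus\{k\}$ has probability $p=r2^{1-d}$. The birth is \emph{clonal} if $S=\emptyset$, which has probability
\[
c_0=1-r+p\ge\max(1-r,2^{1-d}).
\]

The \emph{gene tree} at locus $k$ links each offspring to its $k$-parent. We let removed particles continue to move and branch virtually, using independent randomness. The descendants of the particles present at a given time then form independent Yule trees of rate $1$ with independent marks.

A \emph{lineage} is a line of descent in these trees, and the \emph{births on} it are those at which it passes from parent to offspring. It is \emph{alive} until the particle carrying it is removed, and \emph{clonal} if all births on it are clonal. At most $N$ lineages are alive at any time. Concatenating the Brownian increments of the carriers gives a path $B$ in $\R^d$ started at $0$. While the lineage is alive, the $k$th coordinate of its carrier has the increments of $B^k$. Any other coordinate $j$ has the increments of $B^j$, except that it is replaced by that of the partner at births with $j\in S$.

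By the many-to-one lemma, the expected number of lineages of duration $T$ from one particle that have a property $\cE$ is $e^TP(\cE)$. Here, under $P$, the path $B$ is a Brownian motion and the births on the lineage form an independent Poisson process of rate $1$ with independent marks. The size of a Yule tree at time $T$ is geometric with mean $e^T$, so its second moment is at most $2e^{2T}$. By Chebyshev's inequality, starting from $n$ particles,
\begin{equation}\label{E:cheb}
\P\Big(\text{fewer than }\tfrac12ne^TP(\cE)\text{ lineages have }\cE\Big)\le\frac{8}{nP(\cE)^2}.
\end{equation}

\subsection{Proof of Theorem \ref{T:speed}}

For an integer $n$, let $x$ be the position of the fittest particle at time $n$, and let $E_n$ be the following event. There is no birth in $[n,n+\frac12]$. There are exactly $N-1$ births in $[n+\frac12,n+1]$, all of them copies of that particle, whose fitness exceeds $s(x)+3$ throughout this second interval. The Brownian motions of all other particles, old or newborn, change their fitness by less than $1$ during $[n,n+1]$.

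The conditional probability of $E_n$ given $\cF_n$ is a positive constant. On $E_n$ all other old particles are removed. Given $\cF_n$ and $E_n$, the configuration at time $n+1$, seen from $x$, therefore has a fixed law. Let $n_1<n_2<\dots$ be the integers for which $E_n$ occurs, and $x_1,x_2,\dots$ the corresponding positions. Then the pairs $(n_{j+1}-n_j,x_{j+1}-x_j)$ are i.i.d.\ and $n_{j+1}-n_j$ is geometric. In a unit of time, the range of the $k$th coordinates extends by at most the largest displacement of a lineage in the gene tree at $k$, which is integrable. By Wald's identity, $\sup\{|X_i(t)-x_j|:i\le N,\ n_j+1\le t\le n_{j+1}+1\}$ has finite mean, and its law does not depend on $j$. The law of large numbers gives the convergence of $X_i(t)/t$.

At a birth, one of the $N$ values $X_i^k$ is chosen uniformly and duplicated, and one of the resulting $N+1$ values is deleted. Run alongside an $N$-BBM with the same initial values, which duplicates the value of the same rank and deletes the smallest. Between births, pair the values by their rank after the last birth and give them the same Brownian increments. The $N$-BBM then stays ahead rank by rank, so $V_k\le v_N$. \qed

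\medskip
We use only the upper bound in \eqref{E:vN}, for which here is a precise reference. By the same coupling, the $N$-BBM is dominated by the system in which particles branch freely and the $N$ rightmost are selected at integer times. Theorem 1.1 of Mallein \cite{Mallein}, applied to the positions of a branching Brownian motion at time $1$, states that the speed of this system is the right side of \eqref{E:vN}.

\subsection{Estimates valid for all $r$}

Let $\ell=\ell_N$ satisfy $\ell/\log L\to\infty$ and $\ell/L\to0$. Multiples of $\ell$ are \emph{grid times}, and the intervals between consecutive grid times are \emph{steps}. All times below lie in $[0,L^5]$. An event is \emph{negligible} if its probability is $O(L^{-j})$ for every $j$, uniformly in the initial configuration. Its complement holds \emph{with overwhelming probability} (w.o.p.). Our bounds are uniform in the grid times involved, so a union bound makes them hold for all choices of grid times at once. We use this without comment.

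\begin{lem}\label{L:window}
Let $1\le T\le L^4$ and let $a=a_N$ be bounded. If $m(T)-m(0)\ge aT$ w.o.p., then $V\ge a-O(L^{-10})$. If w.o.p.\ all lineages at locus $k$ alive at time $T$ have $B^k(T)\le aT$, then $V_k\le a+O(L^{-10})$.
\end{lem}

\begin{proof}
By \eqref{E:slot}, the negative part of $m(T)-m(0)$ has second moment at most a power of $L$. So the variables $\min\{m((j+1)T)-m(jT),aT\}$ have conditional means at least $aT-O(L^{-10})$ and bounded conditional second moments. Apply the martingale law of large numbers. The second claim follows in the same way from the increments of $\max_iX_i^k$, which are at most the largest $B^k(T)$ among living lineages.
\end{proof}

The oscillation of a real Brownian motion over a time $t$ exceeds $x$ with probability at most $2e^{-x^2/(8t)}$. By the Cameron--Martin formula and scaling, uniformly for $w$ in a bounded subset of $\R^d$,
\begin{equation}\label{E:tube}
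P\big(\|B(u)-wu\|_\infty\le\sqrt\ell\text{ for }u\le\ell,\ B(\ell)\ge w\ell\big)\ge e^{-|w|^2\ell/2-o(\ell)}.
\end{equation}

\begin{lem}\label{L:clones}
Fix $w\in\R^d$ and $b,\e>0$, and let $T$ be a multiple of $\ell$. Take an $\cF_t$-measurable set of $n$ particles, real or virtual, and put $n'=ne^{(c_0-|w|^2/2-\e)T}$. Suppose $\min(n,n')\ge N^b$. Then, except with conditional probability $N^{-b+o(1)}$, at least $n'$ clonal lineages from these particles satisfy $B(u)\ge wu-\sqrt\ell$ for $u\le T$, and $B(T)\ge wT$.
\end{lem}

\begin{proof}
Apply \eqref{E:cheb} successively on intervals of length $\ell$, to the property of being clonal and satisfying the event in \eqref{E:tube}. Its probability is at least $e^{-(1-c_0+|w|^2/2)\ell-o(\ell)}=N^{-o(1)}$.
\end{proof}

The next lemma is immediate from \eqref{E:slot} and Chebyshev's inequality.

\begin{lem}\label{L:halo}
Fix $D>0$, let $h\in\{\ell/2,\ell\}$, and let $y$ be $\cF_t$-measurable. W.o.p., if at least $N/2$ particles have fitness at least $y$ at time $t$, then at least $Ne^{-C_D\ell}$ have fitness at least $y+D\ell$ at time $t+h$.
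\end{lem}

\begin{lem}\label{L:mono}
W.o.p.\ $m(u')\ge m(u)-9\ell$ whenever $u\le u'\le u+\ell$. Moreover, for all $u$ and $y$, if all but $Ne^{-\ell}$ particles have fitness at least $y$ at time $u$, then $m(u+\ell)\ge y-9\ell$.
\end{lem}

\begin{proof}
The following hold w.o.p.
\begin{enumerate}[(a)]
\item No $s(W_i)$ oscillates by more than $8$ on any interval $[j/L,(j+2)/L]$, $j$ an integer.
\item On any two consecutive steps, at most $Ne^{-\ell}$ of the $s(W_i)$ oscillate by more than $8\ell$.
\item Each interval $[j/L,(j+1)/L]$ contains more than $2Ne^{-\ell}$ births that copy a particle from the fitter half of the population. (These occur at rate at least $c_0N/2$.)
\end{enumerate}
If $u'-u<2/L$, the first claim follows from (a) and \eqref{E:slot}. So let $u+2/L\le u'\le u+\ell$, and suppose that all but $Ne^{-\ell}$ slots have fitness at least $y$ at time $u$. Put $y'=y-8\ell$. By (b), at most $2Ne^{-\ell}$ slots have fitness below $y'$ at some time in $[u,u']$.

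Choose $j$ with $u\le j/L$ and $(j+1)/L\le u'\le(j+2)/L$. If $m(u')<y'-16$, then $m<y'-8$ on $[j/L,u']$ by (a) and \eqref{E:slot}. Each birth in (c) then raises a slot from below $y'-8$ to at least $y'$, and this slot stays at or above $y'-8$ until time $u'$. These slots are therefore distinct, and there are more than $2Ne^{-\ell}$ of them, a contradiction. Hence $m(u')\ge y-9\ell$, which gives both claims.
\end{proof}

Finally we record how we count recombinants. A particle is \emph{steady} on an interval of length $h\le1$ if each coordinate of its Brownian motion moves by at most $1$ from the start of the interval, or from its birth. Of $n$ given particles, at least $cn$ are steady, except with probability $C/n$. Suppose also that births of some predictable kind occur with intensity at least $\rho$ throughout the interval, on some event $E$. Write their counting process as a time-changed Poisson process. We see that on $E$, except with probability $C/(\rho h)$,
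\begin{equation}\label{E:mate}
\text{at least $c\rho h$ of these births produce steady offspring.}
\end{equation}

\section{Proof of Theorem \ref{T:main}(i)}\label{S:first}

In this section we assume that $\log(1/r)=o(\ell)$. When $r=N^{-o(1)}$ we can choose $\ell$ so that this holds.

\subsection{The spread of the population}

Let $n_0=\lceil Ne^{-4\ell}\rceil$. Let $q_k(t)$ be the $n_0$th largest and $q_k^-(t)$ the $n_0$th smallest of the values $X_i^k(t)$, and write $q(t)$, $q^-(t)$ for the corresponding vectors. For grid times $t\le t'$ put
\[
g(t)=\max_k\big(q_k(t)-q_k^-(t)\big),\qquad G(t,t')=\sum_{u\in(t,t']}g(u),
\]
the sum being over grid times.

At each time we choose, by a fixed rule, exactly $2d\lceil Ne^{-\ell}\rceil$ particles that include the $\lceil Ne^{-\ell}\rceil$ highest and lowest at every locus. We call them \emph{extreme} and the others \emph{ordinary}. Whether the partner at a birth is extreme is independent of the past, of the $k$-parent and of $S$, and has a fixed probability of order $e^{-\ell}$. We may thus include it among the independent marks of the gene tree. Ordinary particles lie between $q^-(t)$ and $q(t)$, so $m(t)\le s(q(t))$.

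\begin{lem}\label{L:reg}
W.o.p., for all grid times $t$, all $u\in[t,t+\ell]$ and all $k$:
\begin{enumerate}[(i)]
\item ordinary particles at time $u$ lie between $q^-(t)-8\ell$ and $q(t)+8\ell$, and so $m(u)\le s(q(t))+8\Lambda\ell$;
\item at least $Ne^{-7\ell}$ particles have $X^k(u)\ge q_k(t+\ell)-8\ell$;
\item $-g(t)-8\ell\le q_k(t+\ell)-q_k(t)\le g(t+\ell)+8\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the gene tree at $k$ over the step. Family sizes are geometric, so w.o.p.\ none exceeds $e^{2\ell}$. The expected number of lineages on which $B^k$ oscillates by more than $8\ell$ is at most $2Ne^{-7\ell}$, so w.o.p.\ there are at most $Ne^{-5\ell}$.

Hence at most $n_0e^{2\ell}+Ne^{-5\ell}<Ne^{-\ell}$ particles have $X^k(u)>q_k(t)+8\ell$, and they are all extreme. The lower bound in (i) is symmetric. Among the $n_0$ highest particles at time $t+\ell$, at least $n_0/2$ have lineages oscillating by at most $8\ell$. They have at least $n_0e^{-2\ell}/2$ distinct ancestors at time $t$, hence also at time $u$. This gives (ii). For (iii), apply (i) to an ordinary particle at time $t+\ell$.
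\end{proof}

The next lemma is the precise form of Weismann's argument: variation at any locus is soon turned into fitness.

\begin{lem}\label{L:spread}
There are an integer $J\ge1$ and constants $c_1,C_1>0$ such that w.o.p., for all grid times $t\le t'$,
\begin{equation}\label{E:spread}
m(t'+J\ell)-m(t+\ell)\ge c_1G(t,t')-C_1(t'-t+\ell).
\end{equation}
\end{lem}

\begin{proof}
Fix a grid time $u$ and a locus $k$ attaining $g(u)$. Let $\cA^+$ and $\cA^-$ be the $n_0$ highest and the $n_0$ lowest particles at this locus, and let $h=e^{-4\ell}/4$. W.o.p., during $[u,u+h]$ there are at most $n_0/2$ births and no coordinate of any $W_i$ oscillates by more than $1$. At least half of each set then survives. Consider births with $k$-parent in $\cA^+$, partner in $\cA^-$, and all loci other than $k$ taken from the partner. They have intensity at least $pn_0^2/(4N)$, so w.o.p.\ there are at least $Ne^{-13\ell}$ of them. Until time $u+h$ or their removal, their offspring have fitness at least $y=m(u)+\lam_*g(u)-2\Lambda$.

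If one of these offspring is removed by time $u+h$, then $m$ has reached $y$. Otherwise apply Lemma \ref{L:clones} to them, with $w=0$, $\e=2^{-d}$ and $T=(J-1)\ell$, where $2^{-d}(J-1)>13$. More than $N$ clonal lineages stay above the fitness $y-\Lambda\sqrt\ell$, so one of them is removed. In both cases $m$ reaches $y-\Lambda\sqrt\ell$ during $[u,u+J\ell]$. By Lemma \ref{L:mono},
\[
m(u+J\ell)-m(u)\ge\lam_*g(u)-C\ell .
\]
Sum over the grid times $u\in(t,t']$. The left sides add up to $\sum_{j=1}^J(m(t'+j\ell)-m(t+j\ell))$, which is at most $J(m(t'+J\ell)-m(t+\ell))+C\ell$ by Lemma \ref{L:mono}.
\end{proof}

Let $H=(\sqrt2\Lambda+C_1)/c_1$. By \eqref{E:spread},
\begin{equation}\label{E:H}
G(t,t')\ge H(t'-t)\quad\Longrightarrow\quad m(t'+J\ell)-m(t+\ell)\ge\sqrt2\Lambda(t'-t)-C_1\ell .
\end{equation}

\subsection{Following a family of alleles}

Let $C_2=8\Lambda+1$. A particle is \emph{safe} for the step $[t,t+\ell]$ if its fitness is at least $s(q(t))+C_2\ell$. By Lemma \ref{L:reg}(i), it cannot be removed during the step unless its fitness falls by $\ell$. We first show that a safe family can acquire the best alleles in the population, however large the spread is.

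\begin{lem}\label{L:upgrade}
Fix $D>0$. Let $t$ be a grid time and $t'\in\{t,t+\ell/2\}$. Take an $\cF_{t'}$-measurable set of $n\ge N^{1/2}$ safe particles with $X^k\ge y$, where $y\ge-\infty$ is $\cF_{t'}$-measurable. Then w.o.p., at time $t+\ell$, at least $ne^{-C_D\ell}$ particles satisfy $X\ge q(t+\ell)+D\ell$ and $X^k\ge y+D\ell$.
\end{lem}

\begin{proof}
Starting at time $t'$, run $d$ rounds of length $1$. In round $j$, consider the births with the following three properties: the first parent belongs to the current set and has been steady so far in this round; the second parent is among the $\lceil Ne^{-7\ell}\rceil$ highest at locus $j$; the offspring is the coordinatewise maximum of its parents. The steady offspring of these births form the set for the next round.

Over all rounds no coordinate falls by more than $2d$, so the particles involved are not removed. If the current set has size $n'$, these births have intensity at least $cn'e^{-7\ell}r2^{-d}$. By \eqref{E:mate}, the next set has size at least $n'e^{-8\ell}$ w.o.p. By Lemma \ref{L:reg}(ii), after $d$ rounds we have $ne^{-8d\ell}$ particles with $X\ge q(t+\ell)-8\ell-2d$ and $X^k\ge y-2d$.

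In the rest of the step, each of them independently has probability at least $e^{-C_D\ell}$ of raising every coordinate by $(D+9)\ell$ without lowering any by more than $\sqrt\ell$. Those that do so are not removed. Chebyshev's inequality concludes the proof.
\end{proof}

Fix $K\ge\max(H,17)$. A grid time $t$ is \emph{calm} if $g(t)\le K\ell$, and \emph{rough} otherwise. Let $R(t,t')$ be the number of rough times in $(t,t']$, so that $\ell R(t,t')\le G(t,t')/K$. Let $Z_k(t,y)$ be the number of particles at time $t$ with $X^k\ge y$ that also satisfy
\[
X^j\ge q_j(t)-3K\ell\ \text{ for all }j\ne k\quad\text{if $t$ is calm},\qquad X\ge q(t)+C_2\ell\quad\text{if $t$ is rough}.
\]
The second condition implies the first, and implies that the particle is safe. Put $A=(C_2+4\Lambda K)\ell/\lam_*$. If $t$ is calm and $y\ge q_k(t)+A$, the particles counted by $Z_k(t,y)$ are again safe.

\begin{lem}\label{L:transport}
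There is a constant $C_3$, independent of $K$, with the following property. Fix $\e\in(0,1)$. Let $t<t'$ be grid times and $y(u)=y(t)+v(u-t)$, where $v\in[0,2]$ is deterministic and $y(t)$ is $\cF_t$-measurable. Put
\[
F(u)=\log Z_k(t,y(t))+(1-v^2/2-\e)(u-t)-C_3\ell\,(R(t,u)+1).
\]
W.o.p., if $y(u)\ge q_k(u)+A$ at all calm times $u\in[t,t')$ and $F(u)\ge L/2$ at all grid times $u\in[t,t')$, then $\log Z_k(t',y(t'))\ge F(t')$.
\end{lem}

\begin{proof}
Consider a step $[u,u+\ell]$ at the start of which $n=Z_k(u,y(u))\ge N^{1/2}$. These $n$ particles are safe. Lemma \ref{L:upgrade} with $D=C_2\ge2$ gives $Z_k(u+\ell,y(u+\ell))\ge ne^{-C\ell}$, with $C$ independent of $K$. We use this bound on the steps with a rough endpoint. Up to any grid time $u'$ there are at most $2R(t,u')+1$ of them. It remains to show that $Z_k(u+\ell,y(u+\ell))\ge ne^{(1-v^2/2-\e)\ell}$ when both endpoints are calm.

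Consider the lineages at locus $k$, issued from the $n$ particles, with the following property. The path $B$ satisfies the event in \eqref{E:tube}, where $w$ is $v$ times the $k$th basis vector. No birth on the lineage has an extreme partner, and at least one takes all loci $j\ne k$ from the partner. This has probability at least $cp\,e^{-v^2\ell/2-o(\ell)}$, and $p=e^{-o(\ell)}$. By \eqref{E:cheb}, w.o.p.\ there are at least $ne^{(1-v^2/2-\e)\ell}$ such lineages.

By Lemma \ref{L:reg}(i), each coordinate $j$ supplied by an ordinary partner is at least $q_j(u)-(K+8)\ell$. So, while one of these lineages is alive, its carrier has $X^k\ge q_k(u)+A-\sqrt\ell$ and $X^j\ge q_j(u)-3K\ell-2\sqrt\ell$ for $j\ne k$. The carrier is therefore safe and is never removed. At the end of the step $X^k\ge y(u+\ell)$, and every other coordinate has been renewed. By Lemma \ref{L:reg}(iii),
\[
X^j\ge q_j(u)-(K+9)\ell\ge q_j(u+\ell)-(2K+17)\ell\ge q_j(u+\ell)-3K\ell .
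\]
Thus the carrier is counted by $Z_k(u+\ell,y(u+\ell))$.
\end{proof}

\begin{lem}\label{L:launch}
W.o.p., $Z_k(\tau+\ell,\,q_k(\tau)+A+3\ell)\ge Ne^{-C_K\ell}$ for all $k$ and all calm times $\tau$.
\end{lem}

\begin{proof}
At time $\tau$, at least $N/2$ particles have fitness at least $s(q(\tau))-\Lambda K\ell$. By Lemma \ref{L:halo}, at least $Ne^{-C_K\ell}$ particles are safe at time $\tau+\ell/2$. Apply Lemma \ref{L:upgrade} with $D\ell=A+(K+11)\ell$, and note that $q_k(\tau+\ell)\ge q_k(\tau)-(K+8)\ell$.
\end{proof}

\subsection{End of the proof}

For grid times $t\le t'$ with $t$ calm, say that $t'$ is \emph{good from $t$} if $G(u,t')\le H(t'-u)$ for all grid times $u\in[t,t']$. Since $K\ge H$, such a time $t'$ is calm.

\begin{lem}\label{L:locus}
Fix $\e\in(0,1)$ and suppose $K\ge2C_3H/\e$. W.o.p., if $t$ is calm, $t'$ is good from $t$, and $C_3\ell R(t,t')\le L/4$, then for every $k$,
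\[
q_k(t')-q_k(t)\ge(\sqrt2-\e)(t'-t)-C_{K,\e}\,\ell .
\]
\end{lem}

\begin{proof}
Let $v=\sqrt2-\e$, so that $1-v^2/2\ge0.9\e$. Let $\tau$ be the last calm time in $[t,t']$ with $q_k(\tau)\ge q_k(t)+v(\tau-t)$. We claim that $t'-\tau\le C_{K,\e}\ell$, and may assume $t'>\tau+\ell$.

The path $y(u)=q_k(\tau)+v(u-\tau)+A$ satisfies $y(u)\ge q_k(u)+A$ at all calm $u\in(\tau,t']$. Apply Lemma \ref{L:launch}, and then Lemma \ref{L:transport} on $[\tau+\ell,t']$ with error $\e/4$. (The conclusions of these lemmas hold simultaneously for all values of $\tau$.) The condition $F\ge L/2$ follows from the bound on $R(t,t')$. Since $t'$ is good, $C_3\ell R(\tau,t')\le C_3H(t'-\tau)/K\le\e(t'-\tau)/2$. As there are only $N$ particles,
\[
L\ge L-C_K\ell+0.15\,\e\,(t'-\tau),
\]
which proves the claim. By Lemma \ref{L:reg}(iii),
\[
q_k(t')-q_k(\tau)\ge-g(\tau)-G(\tau,t')-8(t'-\tau)\ge-C_{K,\e}\ell .
\]
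The lemma follows from the definition of $\tau$.
\end{proof}

\begin{lem}\label{L:sum}
W.o.p.\ the following holds for all grid times $t\le t'$, all $v\in[0,\sqrt2]$ and all $E\ge0$. Suppose that $q_k(\sigma')-q_k(\sigma)\ge v(\sigma'-\sigma)-E$ for every $k$ whenever $t\le\sigma\le\sigma'\le t'-J\ell$, $\sigma$ is calm and $\sigma'$ is good from $\sigma$. Then
\[
m(t')-m(t)\ge\Lambda v(t'-t)-\Lambda E-C_K\ell .
\]
\end{lem}

\begin{proof}
Put $t''=t'-J\ell$. By Lemma \ref{L:mono} we may assume $t''\ge t$. Let $\sigma$ be the first calm time in $[t,t'']$, or $\sigma=t''$ if there is none. All grid times in $(t,\sigma-J\ell]$ are rough, so \eqref{E:H} and Lemma \ref{L:mono} give
\[
m(\sigma)-m(t)\ge\sqrt2\Lambda(\sigma-t)-C\ell .
\]
This suffices if there is no calm time. Otherwise let $\sigma'$ maximise $Hu-G(\sigma,u)$ over the grid times $u\in[\sigma,t'']$. Then $\sigma'$ is good from $\sigma$, and $G(\sigma',t'')\ge H(t''-\sigma')$. By \eqref{E:H},
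\[
m(t')-m(\sigma'+\ell)\ge\sqrt2\Lambda(t''-\sigma')-C\ell .
\]
Finally $m(\sigma)\le s(q(\sigma))$, while $m(\sigma'+\ell)\ge s(q^-(\sigma'))-9\ell\ge s(q(\sigma'))-C_K\ell$ by Lemma \ref{L:mono}. The hypothesis therefore gives
\[
m(\sigma'+\ell)-m(\sigma)\ge\Lambda v(\sigma'-\sigma)-\Lambda E-C_K\ell .
\]
Add the three inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Let $T$ be the largest grid time below $L/(4C_3)$. Then $C_3\ell R(0,T)\le L/4$. By Lemmas \ref{L:locus} and \ref{L:sum}, w.o.p.\ $m(T)-m(0)\ge\Lambda(\sqrt2-\e)T-o(T)$. Lemma \ref{L:window} gives $\liminf V\ge\Lambda(\sqrt2-\e)$ for every $\e$. The upper bound is Theorem \ref{T:speed}.
\end{proof}

\section{Proof of Theorem \ref{T:second}}

The upper bound follows from Theorem \ref{T:speed} and \eqref{E:vN}. For the lower bound, choose $\ell=o(L)$ with $r\ell/\log L\to\infty$. Then Section \ref{S:first} applies, and $e^{-p\ell}$ is smaller than any power of $1/L$. Fix $\theta\in(0,1/2)$ and put
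\[
a=\frac{(1-\theta)L}{\sqrt2},\qquad v=\sqrt{2-\frac{\pi^2}{a^2}}=\sqrt2-\frac{\pi^2}{\sqrt2(1-\theta)^2L^2}+O(L^{-4}).
\]
It suffices to prove that $V\ge\Lambda v-O(L^{-3})$.

\begin{lem}\label{L:strip}
For every $T\ge1$ there is $x\in[1,2]$ with the following property. Let $Y$ be the number of lineages from one particle for which $x+B^k(u)-vu$ stays in $(0,a)$ for $u\le T$ and ends in $[1,2]$. Then $\E Y\ge ca^{-3}$ and $\E Y^2\le CTN^{1-\theta}$.
\end{lem}

\begin{proof}
Let $\mathsf p_u(x,z)$ be the transition density of Brownian motion killed outside $(0,a)$, and let $\mu=\pi^2/(2a^2)=1-v^2/2$. By the many-to-one lemma and Girsanov's theorem, the expected density of lineages that have stayed in the strip is $\varrho_u(x,z)=e^{\mu u}e^{-v(z-x)}\mathsf p_u(x,z)$. All terms in the eigenfunction expansion of $\int_1^2\int_1^2\mathsf p_T(x,z)\,dz\,dx$ are nonnegative, and the first is at least $ca^{-3}e^{-\mu T}$. This gives the bound on $\E Y$ for some $x\in[1,2]$.

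We also have $\int\mathsf p_u(z,z')\,dz'\le Ce^{-\mu u}$ for all $u$ and $z$. Hence $f_u(z)=\int_1^2\varrho_u(z,z')\,dz'\le Ce^{vz}$. Decomposing pairs of lineages according to the time at which they split,
\[
\E Y^2=\E Y+2\int_0^T\!\!\int_0^a\varrho_u(x,z)f_{T-u}(z)^2\,dz\,du\le CTe^{va}\le CTN^{1-\theta}.\qedhere
\]
\end{proof}

We now choose parameters, in the following order. The constant $C_4$ depends only on $\lam$ and is fixed in Step 2 below. Take $\e_0>0$ so small that $\alpha=C_4\e_0$ and $\e_1=\e_0/(4\Lambda)$ satisfy $\sqrt2\alpha+\e_1\le\theta/4$. Take $M\ge1$ with $(\alpha+\e_1)^2/M\le\e_1/4$, and put $\e=\e_1/(4M)$. Finally take $K$ large. Constants $C$ do not depend on these choices.

A \emph{burst} is an interval $[u,u']$ between grid times such that $u'-u\le4ML$ and
\[
m(u')-m(u)\ge\sqrt2\Lambda(u'-u)+\e_0L .
\]
Between bursts we will lose less than each burst gains.

\begin{prop}\label{P:noburst}
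W.o.p., if $t$ is calm, $t'\le L^4$ is good from $t$, and $[t,t'+J\ell]$ contains no burst, then $q_k(t')-q_k(t)\ge v(t'-t)-2\e_1L$ for every $k$.
\end{prop}

\begin{proof}
Let $u<u'$ be grid times in $[t,t']$ with $u'-u\le3ML$. Since there is no burst, \eqref{E:spread} gives $G(u,u')\le C(u'-u+\e_0L)$. For $K$ large this has three consequences.
\begin{enumerate}[(a)]
\item $C_3\ell R(u,u')\le\e_1L/8$ for all such $u,u'$.
\item $g\le C\e_0L$ at all grid times in $[t,t']$.
\item A run of consecutive rough times in $[t,t']$ lasts at most $\e_0L$. By Lemma \ref{L:reg}(iii), during the run $q_k$ exceeds its value at the preceding calm time by at most $C\e_0L$.
\end{enumerate}

Let $T_1=\ell\lfloor ML/\ell\rfloor$ and $t_2=t'-T_1$, and define
\[
\varphi(u)=vu-\frac{\e_1}M(u-t_2)_+ .
\]
Let $\tau$ be the last calm time in $[t,t']$ with $q_k(\tau)\ge q_k(t)-vt+\varphi(\tau)$; the time $t$ qualifies. If $t'-\tau\le3T_1$, then (a) lets us apply Lemma \ref{L:locus} on $[\tau,t']$. This gives
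\[
q_k(t')\ge q_k(t)+v(t'-t)-\e_1L-3\e ML-o(L),
\]
which is enough.

Suppose now that $t'-\tau>3T_1$. We will find more than $N$ particles at time $t'$. Put $z(u)=q_k(\tau)+\varphi(u)-\varphi(\tau)$. By the choice of $\tau$ and by (c), for grid times $u\in[\tau,t']$,
\begin{equation}\label{E:below}
q_k(u)\le z(u)\ \text{ if $u$ is calm},\qquad q_k(u)\le z(u)+C\e_0L\ \text{ in all cases}.
\end{equation}
For given values of $\tau$ and $t'$, the paths used below are $\cF_\tau$-measurable, so our estimates hold for all such values at once.

\medskip\emph{Step 1: gaining a lead.} Let $t_1=\tau+\ell+T_1$ and $\alpha'=\alpha T_1/M\sim\alpha L$. Apply Lemma \ref{L:launch}, and then Lemma \ref{L:transport} on $[\tau+\ell,t_1]$ to the path
\[
y(u)=z(u)+A+1+\frac\alpha M(u-\tau-\ell),
\]
of slope $v+\alpha/M$. By (a), the number $n=Z_k(t_1,z(t_1)+A+1+\alpha')$ satisfies
\begin{equation}\label{E:step1}
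\frac{\log n}L\ge1-\sqrt2\alpha-\frac{\alpha^2}{2M}-\e M-\frac{\e_1}8-o(1)\ge1-\sqrt2\alpha-\frac{\e_1}2-o(1).
\end{equation}
The same lower bound holds for $F(u)/L$ at intermediate times, so the condition $F\ge L/2$ is met. In particular $n\ge N^{1-\theta/2}$.

\medskip\emph{Step 2: travelling in a strip.} Let $T=t_2-t_1$, and consider the lineages issued from these $n$ particles that have the property in Lemma \ref{L:strip}. By Chebyshev's inequality there are at least $n\E Y/2$ of them, except with probability $N^{-\theta/2+o(1)}$.

Call a lineage \emph{defective} if one of the following occurs in some step of $[t_1,t_2]$: a birth on it has an extreme partner; no birth on it takes all loci $j\ne k$ from the partner; some $B^j$ with $j\ne k$ oscillates by more than $\ell$. Under $P$, this event is independent of $B^k$ and has probability at most $CT(e^{-\ell/8}+e^{-p\ell})$, which is negligible. By Markov's inequality, w.o.p.\ at least $n\E Y/4\ge nN^{-o(1)}$ of our lineages are not defective.

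We check that these stay alive. Let $u\in[t_1,t_2]$, and let $\sigma$ be the last grid time with $\sigma\le u$. If the lineage has been alive so far, its carrier satisfies
\[
X^k\ge z(u)+\alpha'\ge q_k(\sigma)+\alpha'-C\e_0L
\]
by \eqref{E:below}. Each coordinate $j\ne k$ was taken from an ordinary partner after time $\sigma-\ell$, unless $\sigma=t_1$. In that case it may instead come from the particle at time $t_1$, for which it was at least $q_j(t_1)-3K\ell$. By Lemma \ref{L:reg}(i), (iii) and (b), in all cases $X^j\ge q_j(\sigma)-C\e_0L$. The fitness of the carrier is thus at least $s(q(\sigma))+\lam_*\alpha'-C\e_0L$. We fix $C_4$ so that $\lam_*C_4>C$. Then the carrier is safe at all times, including $t_2$.

At time $t_2$ the carriers have $X^k\ge z(t_2)+A+\alpha'$. Lemma \ref{L:upgrade} with $D=C_2$ now gives
\[
Z_k\big(t_2+\ell,\ z(t_2)+A+\alpha'+2\ell\big)\ge nN^{-o(1)} .
\]

\emph{Step 3: spending the lead.} Apply Lemma \ref{L:transport} on $[t_2+\ell,t']$ to the path
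\[
y(u)=z(u)+A+\frac\alpha M(t'-u),
\]
of slope $v-(\alpha+\e_1)/M$. Its hypotheses hold by \eqref{E:below}, (a) and \eqref{E:step1}. We obtain
\begin{align*}
\frac{\log Z_k(t',y(t'))}L&\ge\frac{\log n}L+\sqrt2(\alpha+\e_1)-\frac{(\alpha+\e_1)^2}{2M}-\e M-\frac{\e_1}8-o(1)\\
&\ge1+(\sqrt2-1)\e_1-o(1).
\end{align*}
This is impossible, since $Z_k\le N$.
\end{proof}

By Proposition \ref{P:noburst} and Lemma \ref{L:sum}, and since $2\Lambda\e_1=\e_0/2$, w.o.p.\ every interval $[t,t']\subset[0,L^4]$ between grid times that contains no burst satisfies
\begin{equation}\label{E:free}
m(t')-m(t)\ge\Lambda v(t'-t)-\e_0L .
\end{equation}
Let $T$ be the largest grid time below $L^4$. Starting from $t=0$, choose a burst $[u,u']\subset[t,T]$ with $u'$ as small as possible. Then $[t,u]$ contains no burst. Adding \eqref{E:free} for $[t,u]$ to the inequality defining a burst gives $m(u')-m(t)\ge\Lambda v(u'-t)$. Repeat from $t=u'$ until no burst is left, and use \eqref{E:free} on the remaining interval. We find that $m(T)-m(0)\ge\Lambda vT-\e_0L$ w.o.p. By Lemma \ref{L:window}, $V\ge\Lambda v-O(L^{-3})$. \qed

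\section{Proof of Theorem \ref{T:main}(ii) and (iii)}

In this section $r\to0$, so that $c_0\to1$, and we take $\ell=\sqrt L$.

\subsection{Lower bounds}

Fix $v\in(0,2]$. For a grid time $\tau$, put $y_\tau(u)=m(\tau)+v(u-\tau)+11\ell$.

\begin{lem}\label{L:line}
Let $\ell\le T_0\le L^2$. Suppose that, for each grid time $\tau$, the event that $m\le y_\tau$ on $[\tau,\tau+T_0]$ is negligible. Then w.o.p.\ $m(t')-m(t)\ge v(t'-t)-CT_0$ for all $t\le t'$. In particular $V\ge v-o(1)$.
\end{lem}

\begin{proof}
By Lemma \ref{L:mono} we may assume that $t,t'$ are grid times. Let $\tau$ be the last grid time in $[t,t']$ with $m(\tau)\ge m(t)+v(\tau-t)$. Comparing any time with the next grid time, Lemma \ref{L:mono} shows that $m\le y_\tau$ on $[\tau,t']$. So $t'-\tau<T_0$ w.o.p., and $m(t')\ge m(\tau)-9T_0$. For the last claim use Lemma \ref{L:window} with $T=L^3$.
\end{proof}

By Lemma \ref{L:halo}, w.o.p.\ there is at time $\tau+\ell$ a set $\cA$ of at least $Ne^{-C\ell}$ particles with fitness at least $y_\tau(\tau+\ell)+\ell$. Suppose first that $v<\sqrt2$, and apply Lemma \ref{L:clones} to $\cA$ with $w=v\lam$. After a time $C_v\ell$, more than $N$ clonal lineages have stayed strictly above $y_\tau$ in fitness. If $m\le y_\tau$ they would all be alive. So Lemma \ref{L:line} shows that, for each fixed $v\in(0,\sqrt2)$, w.o.p.
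\begin{equation}\label{E:nolag}
m(t')-m(t)\ge v(t'-t)-C_v\ell\qquad\text{for all }t\le t'.
\end{equation}
Hence $\liminf V\ge\sqrt2$, which is the lower bound in (iii).

For the lower bound in (ii), let $\gamma=1-\beta\in(0,1)$. We send two families in opposite transverse directions and then cross them. Let $\mathbf e$ be the unit vector orthogonal to $\lam$ with first coordinate $\sqrt{1-\lam_1^2}$. Put
\[
\chi=2\lam_1\sqrt{1-\lam_1^2},\qquad\omega=\frac{\chi\gamma}{12},\qquad v=\sqrt2+\frac{\omega^2}8,\qquad T=\frac{\gamma L}{4\omega^2},\qquad T'=\frac L\omega,
\]
with $T$ and $T'$ rounded to multiples of $\ell$. Suppose that $m\le y_\tau$ on $[\tau,\tau+T_0]$, where $T_0=\ell+T+1+T'$.

Split $\cA$ into an upper half $\cA^+$ and a lower half $\cA^-$ according to the first coordinate. Apply Lemma \ref{L:clones} to $\cA^\pm$ for a time $T$, with $w^\pm=v\lam\pm\omega\mathbf e$. Since $1-|w^\pm|^2/2\ge-3\omega^2/4$ and $s(w^\pm)=v$, at time $t_1=\tau+\ell+T$ each half has at least $N^{1-\gamma/4}$ living descendants with fitness at least $y_\tau(t_1)+\ell$ and displacement at least $w^\pm T$. Those that are steady on $[t_1,t_1+1]$ remain alive during this interval.

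Consider births in which a steady member of the first group supplies locus $1$ and a steady member of the second group supplies all other loci. Their intensity is at least $cpN^{1-\gamma/2}=N^{\gamma/2-o(1)}$. The ancestor in $\cA^+$ has a first coordinate at least that of the ancestor in $\cA^-$, so the offspring has fitness at least
\[
y_\tau(t_1)+\lam_1(w^+-w^-)^1T-C=y_\tau(t_1)+\chi\omega T-C=y_\tau(t_1)+3L-o(L).
\]
By \eqref{E:mate}, at time $t_1+1$ at least $N^{\gamma/3}$ particles have fitness at least $y_\tau(t_1+1)+3L-o(L)$.

Apply Lemma \ref{L:clones} to them for a time $T'$, with $w=(\sqrt2-\omega)\lam$. These lineages lose at most $(\omega+\omega^2/8)T'+o(L)\le2L$ of their lead over $y_\tau$, so they stay alive. Since $1-|w|^2/2\ge1.2\,\omega$, there are more than $N$ of them. This is impossible, so the hypothesis of Lemma \ref{L:line} holds, and
\[
\liminf V\ge\sqrt2+\omega^2/8=\sqrt2+c(1-\beta)^2 .
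\]

\subsection{Upper bounds}

The idea is that a lineage which does not recombine must keep up with the minimum, and the minimum is pushed forward by that lineage's own clones. This leaves the lineage little freedom to move in any direction other than $\lam$.

\begin{lem}\label{L:landing}
Fix $b>0$, $\delta\in(0,1)$ and $w\in[0,\sqrt2)$. Let $x$ be the position of a particle at a grid time $t$, chosen $\cF_t$-measurably. Outside a negligible event that does not depend on the particle, and an event of conditional probability at most $N^{-b+o(1)}$,
\[
m(t+T)\ge s(x)+wT-22bL
\]
for all $T>6bL$ such that $(1-w^2/2-\delta)(T-6bL)\ge L$.
\end{lem}

\begin{proof}
We may assume $1-w^2/2-\delta>0$. The number of clonal lineages from the particle after a time $6bL$ is geometric, with mean $N^{6bc_0}\ge N^{3b}$. So it is at least $N^{2b}$, except with probability $N^{-b}$. By the many-to-one lemma, all these lineages have $s(B)\ge-12bL$ up to that time, except with probability $N^{6b}N^{-12b}$.

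Continue with Lemma \ref{L:clones}, using the velocity $w\lam$ and $\e=\delta/2$. Within a further time $L/(1-w^2/2-\delta)$ we obtain more than $N$ lineages, so one of them is removed. Hence there is a time $u\in[t,t+T]$ at which
\[
m(u)\ge s(x)-12bL+w(u-t-6bL)-\Lambda\sqrt\ell .
\]
Now use \eqref{E:nolag} on $[u,t+T]$, and note that $12+6\sqrt2<22$.
\end{proof}

Let $0<\beta'<1$ and suppose that $r\le N^{-\beta'}$. Fix a locus $k$, and let $T$ be the largest grid time below $L^3$. For a lineage on $[0,T]$, let $n$ be the number of steps containing a nonclonal birth on it. Let $I=\sum|\Delta B|^2/(2\ell)$, the sum being over the increments of $B$ on all steps. With $\eta=1/\ell$, the many-to-one lemma gives
\[
\E\sum_{\text{lineages}}e^{(1-\eta)(I+n\beta'L)}\le Ne^T\big(\eta^{-d/2}(1+\ell)\big)^{T/\ell}=e^{(1+o(1))T}.
\]
So w.o.p.\ every lineage satisfies
\begin{equation}\label{E:energy}
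I+n\beta'L\le(1+o(1))T .
\end{equation}
In particular, the $n$ nonclonal steps have total duration $o(T)$. By the Cauchy--Schwarz inequality, they contribute $o(T)$ to $B(T)$.

The other steps form at most $n+1$ maximal runs, which we call \emph{segments}. Let $T_j$ be their durations and $D_j$ the increments of $B$ on them. Then $B(T)=\sum_jD_j+o(T)$. By convexity and \eqref{E:energy},
\begin{equation}\label{E:segments}
\sum_j\Big(\frac{|D_j|^2}{2T_j}+\beta'L-T_j\Big)\le o(T).
\end{equation}
Now consider a lineage alive at time $T$. On a segment its carrier moves by exactly $D_j$, and ends with fitness at least the minimum. So if the conclusion of Lemma \ref{L:landing} holds for the carrier at the start of the segment, then
\begin{equation}\label{E:keepup}
s(D_j)\ge wT_j-22bL\qquad\text{provided }T_j>6bL\text{ and }(1-w^2/2-\delta)(T_j-6bL)\ge L .
\end{equation}
With $b=2$, a union bound over the $N$ particles shows that w.o.p.\ this holds for all segments of all living lineages.

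\medskip\emph{The advantage is not maximal when $\beta>0$.} Take $k=1$, $b=2$, a fixed $w\in(\sqrt2\lam_1,\sqrt2)$, and $\delta=(1-w^2/2)/2$. By \eqref{E:keepup} there are $M,c'>0$, depending only on $\lam$, such that $s(D_j)\ge(\sqrt2\lam_1+c')T_j$ whenever $T_j\ge ML$. Writing $\mathbf e_1$ for the first basis vector, such segments satisfy $|D_j-\sqrt2T_j\mathbf e_1|\ge c'T_j$. Shorter segments satisfy $\beta'L\ge\beta'T_j/M$. Insert the identity
\[
\frac{|D_j|^2}{2T_j}=\frac{|D_j-\sqrt2T_j\mathbf e_1|^2}{2T_j}+\sqrt2D_j^1-T_j
\]
into \eqref{E:segments}. We get
\[
\sqrt2B^1(T)\le\big(2-\min(c'^2/2,\beta'/M)+o(1)\big)T .
\]
By Lemma \ref{L:window}, $\limsup V_1\le\sqrt2-c\beta'$. The other loci satisfy $V_k\le v_N$. Taking $\beta'=\beta/2$ gives $\limsup V\le\sqrt2\Lambda-c\beta$ in case (ii).

\medskip\emph{The advantage is small when $\beta$ is close to $1$.} Let $\beta'=1-\gamma$ with $0<\gamma<1/2$, let $k$ be arbitrary, and take $\delta=\gamma$. A segment that does not start at time $0$ starts from a particle whose lineage had a nonclonal birth in the preceding step. At a given grid time, the expected number of such particles is at most $Ne^\ell r\ell\le N^{\gamma+o(1)}$. So w.o.p.\ \eqref{E:keepup} holds with $b=2\gamma$ for all these segments, and for each of the finitely many multiples $w$ of $\delta$ in $[0,\sqrt2)$. For a segment starting at time $0$ we keep $b=2$. We claim that every segment satisfies, with its own value of $b$,
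\begin{equation}\label{E:par}
\frac{s(D_j)^2}{2T_j}\ge(1-3\delta)T_j-(1+38b)L .
\end{equation}

If $(1-\delta)(T_j-6bL)<L$, the right side is negative. Otherwise put $\xi=1-\delta-L/(T_j-6bL)\ge0$, and let $w$ be the largest multiple of $\delta$ with $w^2/2\le\xi$. Then $w^2/2\ge\xi-2\delta$, and \eqref{E:keepup} applies. Hence
\[
\frac{s(D_j)^2}{2T_j}\ge ws(D_j)-\frac{w^2T_j}2\ge\frac{w^2T_j}2-32bL\ge(1-3\delta)T_j-\frac{LT_j}{T_j-6bL}-32bL .
\]
Since $T_j-6bL\ge L$, we have $T_j/(T_j-6bL)\le1+6b$, and \eqref{E:par} follows.

Write $D_j=s(D_j)\lam+D_j^\perp$. By \eqref{E:energy} there are at most $3T/L$ segments. Subtracting \eqref{E:par} from \eqref{E:segments} therefore gives
\[
\sum_j\frac{|D_j^\perp|^2}{2T_j}\le C\gamma T .
\]
By the Cauchy--Schwarz inequality, $\sum_j|D_j^\perp|\le C\sqrt\gamma\,T$. Similarly \eqref{E:energy} gives $\sum_js(D_j)\le(\sqrt2+o(1))T$. Thus w.o.p.\ every living lineage has $B^k(T)\le(\sqrt2\lam_k+C\sqrt\gamma)T$. By Lemma \ref{L:window} and $\sum_k\lam_k^2=1$,
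\[
\limsup V\le\sqrt2+C\sqrt\gamma .
\]
If $\beta\ge1$, let $\gamma\downarrow0$ to obtain the upper bound in (iii). If $1/2<\beta<1$, let $\gamma\downarrow1-\beta$ to obtain the remaining bound in (ii). For $\beta\le1/2$ that bound follows from Theorem \ref{T:speed} by increasing $C$. \qed

\end{document}
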